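# Regularized zero-range interactions for any number of bosons: stability and approximation by local potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basti, Cacciapuoti, Finco and Teta constructed a semibounded Hamiltonian for three bosons in $\mathbb R^3$ with zero-range interactions and the Minlos–Faddeev three-body regularization. For a sufficiently strong regularization they approximated it by non-local potentials. We show that the three-body regularization alone stabilizes any number $N$ of particles, without the four-body term of earlier $N$-body constructions. Under explicit conditions we prove stability of the second kind, and for the Coulomb regularization we find the bottom of the spectrum exactly. For every $N$ and every strength above the stability threshold, we prove that the Hamiltonian is the norm resolvent limit of Schrödinger operators with rescaled *local* two- and three-body potentials.

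## 1. Introduction

### 1.1 The model

Let $H_0=-\frac12\Delta$ on $\mathbb R^{3N}$. For a pair $\sigma=\{i,j\}$ put
$$x_\sigma=x_i-x_j,\qquad r_\sigma=|x_\sigma|,\qquad z=\tfrac12(x_i+x_j),\qquad y_k=|x_k-z|\quad(k\notin\sigma).$$
The variables $Y=(z,(x_k)_{k\notin\sigma})$ are coordinates on $\Lambda_\sigma=\{r_\sigma=0\}$. Let $\Lambda=\bigcup_\sigma\Lambda_\sigma$ and $\Lambda'=\bigcup_{\sigma\ne\tau}\Lambda_\sigma\cap\Lambda_\tau$. We study $H_0$ with the boundary conditions
$$\psi=\frac{\xi_\sigma(Y)}{r_\sigma}+\alpha_\sigma(Y)\xi_\sigma(Y)+o(1),\qquad \alpha_\sigma=\beta+\gamma\sum_{k\notin\sigma}\frac{\theta(y_k)}{y_k}.\tag{1}$$
Here $\beta\in\mathbb R$, $\gamma>0$, and $\theta$ is real, measurable and bounded, with $|\theta(r)-1|\le Cr$. This is hypothesis (H1) of [1].

Fix $\lambda>0$. Let $\Gamma=(\lambda-\frac14\Delta_z-\frac12\sum_{k\notin\sigma}\Delta_k)^{1/2}$ and $G_\sigma\xi=r_\sigma^{-1}e^{-r_\sigma\Gamma}\xi$, so that $(H_0+\lambda)G_\sigma\xi=4\pi\xi\,\delta(x_\sigma)$. The quadratic form of (1) has domain
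$$D(F)=\Big\{\psi=w+\sum_\sigma G_\sigma\xi_\sigma:\ w\in H^1(\mathbb R^{3N}),\ \xi_\sigma\in H^{1/2}(\Lambda_\sigma)\Big\}$$
and is given by
$$F(\psi)=\langle w,(H_0+\lambda)w\rangle-\lambda\|\psi\|^2+4\pi\sum_\sigma\Big\langle\xi_\sigma,(\Gamma+\alpha_\sigma)\xi_\sigma-\sum_{\tau\neq\sigma}G_\tau\xi_\tau|_{\Lambda_\sigma}\Big\rangle .$$
For $N=3$ and symmetric $\psi$, this is the form of [1, Definition 2.1] plus the kinetic energy of the centre of mass. To see this, fix the total momentum $P$; this replaces $\lambda$ by $\lambda+P^2/6$.

### 1.2 Previous results

The regularization in (1) goes back to Minlos and Faddeev [5]. The best results known to me are the following.

* **Three bosons.** The form is closed and bounded below for $\gamma>\gamma_c=\frac43-\frac{\sqrt3}\pi$ [1]. It is unbounded below for $\gamma<\gamma_c$ (Ferretti and Teta [2, Theorem 3.1]).

* **$N\ge4$ bosons.** Ferretti and Teta [3] add to $\alpha_\sigma$ the four-body term $\frac\gamma2\sum_{\tau\cap\sigma=\emptyset}\theta(r_\tau)/r_\tau$, and motivate the need for it heuristically. They obtain a semibounded Hamiltonian for
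$$\gamma>2-\frac{8\sqrt3}{\pi(N-2)(8+\sqrt3(N-3))}.\tag{2}$$
The model of Albeverio, Høegh-Krohn and Streit [4] is a special case. The four-body term couples two pairs however far apart they are.

* **Approximation.** For $N=3$, [1] proves norm resolvent convergence of *separable* potentials. It assumes $\theta\in C^2$ and $\gamma>\max\{\gamma_0,2\}$, where $\gamma_0$ depends on the potential. Approximation by local potentials is known in dimensions one and two [6, 7]. In dimension three it is posed as a problem in [1], and I know of no solution.

Stabilization of regular attractive potentials by a three-body repulsion is studied in [10].

### 1.3 New results

All statements hold both on $L^2(\mathbb R^{3N})$ and on its symmetric subspace.

**Theorem A (no four-body term is needed).** *There are numbers $\gamma_c=\gamma_3\le\gamma_4\le\cdots$, independent of $\beta$ and $\theta$, with*
$$\gamma_N\le 2-\frac1{\pi\lfloor (N-1)/2\rfloor},\tag{3}$$
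*such that $F$ is unbounded below for $\gamma<\gamma_N$, and bounded below and closable for $\gamma>\gamma_N$. The domain of the closure is the weighted Sobolev space $\mathcal D$ of Section 3.*

The bound (3) is smaller than the threshold in (2) for every $N\ge4$, because
$$\frac{N-2}{\lfloor(N-1)/2\rfloor}\ge\frac32>\frac{8\sqrt3}{8+\sqrt3}.$$
For $\gamma>\gamma_N$, let $H$ be the self-adjoint operator associated with the closure of $F$. Let $E_N=\inf\operatorname{spec}H$ and $\beta_-=\max(-\beta,0)$.

**Theorem B (energy).**

*(i) If $\gamma\theta\ge2$ everywhere, for example if $\theta\equiv1$ and $\gamma\ge2$, then $E_N=-\beta_-^2\lfloor N/2\rfloor$.*

*(ii) If $\theta\ge0$ and $\gamma>2$, then $E_N\ge-CN$ with $C$ independent of $N$. The support of $\theta$ may be arbitrarily small.*

For the last theorem, let $V\ge0$ be bounded, radial and supported in the unit ball. Assume that $-\Delta-V$ has a positive zero-energy resonance $b(|x|)/|x|$, that is,
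$$b''=-Vb,\qquad b(0)=0,\qquad b>0\text{ on }(0,\infty),\qquad b=1\text{ on }[1,\infty).$$
Then $b$ is concave and nondecreasing. An example is $V=\frac{\pi^2}4\mathbf 1_{\{|x|<1\}}$. Put $\ell=\int_0^1Vb^2\,dr$ and $V_\varepsilon=\varepsilon^{-2}V(\cdot/\varepsilon)$, and define
$$H_\varepsilon=H_0-\Big(1-\frac{\varepsilon\beta}\ell\Big)\sum_\sigma V_\varepsilon(x_\sigma)+\sum_\sigma\sum_{k\notin\sigma}V_\varepsilon(x_\sigma)g_\varepsilon(y_k),$$
$$g_\varepsilon(y)=\begin{cases}2,&y\le K\varepsilon,\\ \varepsilon\gamma\theta(y)/(\ell y),&y>K\varepsilon.\end{cases}$$
The interactions are bounded two- and three-body multiplication operators.

**Theorem C (local approximation).** *Let $N\ge3$ and $\gamma>\gamma_N$. For every sufficiently large fixed $K$ there are $\lambda,\kappa,C>0$ such that, for all small $\varepsilon$, we have $H+\lambda\ge1$, $H_\varepsilon+\lambda\ge1$ and*
$$\|(H_\varepsilon+\lambda)^{-1}-(H+\lambda)^{-1}\|\le C\varepsilon^\kappa .$$

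The estimate also holds with the centre of mass removed, since the fibre resolvents are norm continuous in the total momentum. For $N=3$, Theorem C therefore solves the problem posed in [1], for all $\gamma>\gamma_c$ and without smoothness of $\theta$.

We do not determine $\gamma_N$ for $N\ge4$. Our exponent $\kappa$ is not optimized, and it is smaller than the exponent obtained in [1] for separable potentials.

The main idea is to use the monomer–dimer partition function of Heilmann and Lieb [8], with Coulomb-type dimer weights, as a positive supersolution. Ground-state weights that are sums over single pairs appear in [3, 4, 9]. We also use Hardy's inequality, IMS localization, an Agmon-type estimate, and Kato's inequality $\sqrt{-\Delta}\ge\frac2\pi|z|^{-1}$ in $\mathbb R^3$ [11].

Except in Section 4, constants may depend on $N$. We write $U_\sigma=\sum_{k\notin\sigma}1/y_k$; note that $\alpha_\sigma-\gamma U_\sigma$ is bounded. For a triple $T$ of particles, $\rho_T$ is the diameter of $\{x_i:i\in T\}$. We set $\rho=\min(1,\min_T\rho_T)$, so that $|\nabla\rho|^2\le2$.

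## 2. The ground-state formula and matchings

Let $\mathcal C$ be the space of functions $\psi$ with compact support in $\mathbb R^{3N}\setminus\Lambda'$ such that $\psi\prod_\sigma r_\sigma$ is Lipschitz. For $\psi\in\mathcal C$ put $\xi_\sigma=(r_\sigma\psi)|_{\Lambda_\sigma}$ and
$$Q(\psi)=\lim_{t\downarrow0}\Big[\frac12\int_{\min r_\sigma>t}|\nabla\psi|^2-\frac1t\sum_\sigma\int_{r_\sigma=t}|\psi|^2\,dS\,dY\Big]+4\pi\sum_\sigma\int\alpha_\sigma|\xi_\sigma|^2dY.\tag{4}$$
Here $dS$ is surface measure in $x_\sigma$. Lemmas 1 and 2 show that the limit exists, and Lemma 4 identifies $Q$ with $F$.

Call $\Phi$ *admissible* on an open set $\Omega\subset\mathbb R^{3N}\setminus\Lambda'$ if it is smooth and positive on $\Omega\setminus\Lambda$ and, near each point of $\Omega\cap\Lambda_\sigma$,
$$\Phi=Z_\sigma(Y)\frac{a(r_\sigma)}{r_\sigma}+B,$$
where $Z_\sigma>0$, $a$ and $B$ are smooth and $a(0)=1$. Put $A_\sigma=a'(0)+B|_{\Lambda_\sigma}/Z_\sigma$.

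**Lemma 1.** *If $\Phi$ is admissible on $\Omega$ and $\psi=\Phi u\in\mathcal C$ is supported in $\Omega$, then*
$$Q(\psi)=\frac12\int\Phi^2|\nabla u|^2-\int\frac{\Delta\Phi}{2\Phi}|\psi|^2+4\pi\sum_\sigma\int(\alpha_\sigma-A_\sigma)|\xi_\sigma|^2.\tag{5}$$
*Here $\Delta\Phi$ is taken pointwise off $\Lambda$.*

*Proof.* The function $u$ is Lipschitz, and
$$|\nabla\psi|^2=\Phi^2|\nabla u|^2+\nabla\Phi\cdot\nabla(\Phi|u|^2).$$
Integrate the last term by parts, using $\frac12(\Delta_i+\Delta_j)=\Delta_{x_\sigma}+\frac14\Delta_z$. The resulting boundary terms in (4) are $-\int_{r_\sigma=t}|\psi|^2\partial_r\Phi/\Phi$. Since $\partial_r\Phi/\Phi=-1/r+A_\sigma+O(r)$ and $\Delta\Phi/\Phi$ is locally bounded, (5) follows. ∎

Let $h>0$ and $f(r)=a(r)/r$, where $a\ge0$ is smooth on $[0,\infty)$ and $a(0)=1$. A *matching* of a set $I$ of particles is a possibly empty set of disjoint pairs in $I$. Define
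$$Z(I)=\sum_{M\text{ matching of }I}h^{|I|-2|M|}\prod_{\tau\in M}f(r_\tau).$$
The normalized summands give the law of a random matching $M$; we write $\mathbb E$ for its expectation. Put
$$p_k=\frac{hZ(I\setminus\{k\})}{Z(I)},\qquad c_{kl}=\frac{Z(I\setminus\{k,l\})}{Z(I)}.$$
Then $k$ is unmatched with probability $p_k$. The pair $\{k,l\}$ belongs to $M$ with probability $f(r_{kl})c_{kl}$. Both $k$ and $l$ are unmatched with probability $h^2c_{kl}$. In particular
$$p_k+\sum_{l\ne k}f(r_{kl})c_{kl}=1.\tag{6}$$

**Lemma 2.** *The function $\Phi=Z(\{1,\dots,N\})$ is admissible on $\mathbb R^{3N}\setminus\Lambda'$, with $Z_\sigma=Z(\sigma^c)$. With $p_k,c_{kl}$ computed for $I=\sigma^c$,*
$$A_\sigma=a'(0)+h^2+2\sum_kf(y_k)p_k+\sum_{k\ne l}f(y_k)f(y_l)c_{kl},\tag{7}$$
$$\frac{\Delta\Phi}{2\Phi}=\sum_\sigma\frac{a''(r_\sigma)}{r_\sigma}\frac{Z_\sigma}\Phi.\tag{8}$$
*The last sum in (7) is over ordered pairs. If $a(r)=e^{-\mu r}$ with $\mu\ge0$, then*
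$$A_\sigma\le h^2-\mu+2U_\sigma,\qquad \frac{\Delta\Phi}{2\Phi}\le\mu^2\lfloor N/2\rfloor.\tag{9}$$

*Proof.* Matchings containing $\sigma=\{i,j\}$ contribute $f(r_\sigma)Z_\sigma$. In the remaining matchings, none, one or both of $i,j$ are matched to other particles. Setting $x_i=x_j=z$ in these three classes gives the last three terms of (7).

Formula (8) holds because the factors in each summand of $\Phi$ depend on disjoint variables. For $a=e^{-\mu r}$ its right side equals $\mu^2\mathbb E|M|$, where $M$ is the random matching of all $N$ particles.

For this choice of $a$, the triangle inequality $r_{kl}\le y_k+y_l$ gives
$$f(y_k)f(y_l)=f(y_k+y_l)\Big(\frac1{y_k}+\frac1{y_l}\Big)\le f(r_{kl})\Big(\frac1{y_k}+\frac1{y_l}\Big).$$
So the last two terms of (7) are at most
$$2\sum_k\frac1{y_k}\Big(p_k+\sum_{l\ne k}f(r_{kl})c_{kl}\Big),$$
which equals $2U_\sigma$ by (6). ∎

## 3. Proof of Theorem A

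Let $\Psi_h$ be the weight of Lemma 2 with $f(r)=1/r$. It is harmonic off $\Lambda$. Put
$$\mathcal E_h(\psi)=\frac12\int\Psi_h^2|\nabla(\psi/\Psi_h)|^2,\qquad\Psi=\Psi_1,\qquad\|\psi\|_{\mathcal D}^2=\mathcal E_1(\psi)+\|\psi\|^2 .$$
We have $\Psi\in L^2_{\rm loc}$ and $\Psi\ge1$. Hence the functions $\Psi u$ with $u\in H^1$ and $\|\Psi u\|_{\mathcal D}<\infty$ form a Hilbert space embedded in $L^2$. Let $\mathcal D$ be the closure of $\mathcal C$ in this space.

**Lemma 3.** *For each $\sigma$, let $W_\sigma$ be a convex combination of the functions $1/y_k$ and $r_{kl}/(y_ky_l)$, with coefficients depending only on $(x_k)_{k\notin\sigma}$. Then for $\psi\in\mathcal C$,*
$$4\sum_\sigma\int W_\sigma|\xi_\sigma|^2\le\mathcal E_h(\psi),\tag{10}$$
$$\|\xi_\sigma\|^2\le C\|\psi\|\,\|\psi\|_{\mathcal D},\qquad\|\psi/\rho\|\le C\|\psi\|_{\mathcal D}.\tag{11}$$

*Proof.* Write $\psi=\Psi_hu$. By (6), $\sum_{\sigma\ni i}Z_\sigma/r_\sigma\le\Psi_h$ for each $i$. Hence
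$$\mathcal E_h(\psi)\ge\sum_\sigma\int\frac{Z_\sigma^2}{r_\sigma^2}\Big(|\nabla_{x_\sigma}u|^2+\frac14|\nabla_zu|^2\Big).$$
Write $x_\sigma=r\omega$, so that $r^{-2}dx_\sigma=dr\,d\omega$. Fix $\omega\in S^2$ and $(x_k)_{k\notin\sigma}$. Then $Z_\sigma$ is constant, and $v(s,z)=Z_\sigma u(2s\omega,z)$ has boundary value $\xi_\sigma$ at $s=0$. The integral over $(r,z)$ is at least $\frac12\int_{\mathbb R^4_+}|\nabla v|^2$. By Fourier transformation in $z$ and Kato's inequality,
$$\frac12\int_{\mathbb R^4_+}|\nabla v|^2\ge\frac12\langle\xi_\sigma,\sqrt{-\Delta_z}\,\xi_\sigma\rangle\ge\frac1\pi\int\frac{|\xi_\sigma|^2}{y_k}dz.\tag{12}$$

To treat $r_{kl}/(y_ky_l)$, place the origin at $x_l$; then $v$ vanishes near the origin. The Kelvin transform $v^*(\zeta)=|\zeta|^{-2}v(\zeta/|\zeta|^2)$ preserves the Dirichlet integral on $\mathbb R^4_+$. A change of variables gives
$$\int\frac{|v^*(0,z)|^2}{\big|z-x_k/|x_k|^2\big|}\,dz=\int\frac{|x_k|}{|z|\,|z-x_k|}|v(0,z)|^2dz.$$
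So the outer inequality in (12) also holds with $r_{kl}/(y_ky_l)$ in place of $1/y_k$. Taking convex combinations and integrating over $\omega$ and the $x_k$ proves (10).

Now take $h=1$. The first bound in (11) follows by integrating $|v(0)|^2\le2\int_0^\infty|v||\partial_sv|\,ds$.

For the second, note that $\Psi=\sum_Mw_M$ with $w_M=\prod_{\tau\in M}r_\tau^{-1}$. Given $M$ and a triple $T$, choose distinct $i,k\in T$ with $\{i,k\}\notin M$. Translating $x_i$ together with its partner in $M$, if it has one, leaves $w_M$ and $x_k$ unchanged. Hardy's inequality in this translation variable gives
$$\int\frac{w_M^2|u|^2}{\rho_T^2}\le\int\frac{w_M^2|u|^2}{r_{ik}^2}\le8\int w_M^2|\nabla u|^2 .$$
Sum over $M$ and $T$, and use $w_M\le\Psi$. ∎

**The threshold.** Let $Q_\gamma^0$ be the form (4) with $\alpha_\sigma=\gamma U_\sigma$. It is affine and nondecreasing in $\gamma$. Define
$$\gamma_N=\inf\{\gamma\ge0:\ Q^0_\gamma\ge0\text{ on }\mathcal C\}.$$

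To prove (3), fix $\psi\in\mathcal C$. Let $n=\lfloor(N-1)/2\rfloor$ and $\gamma=2-1/(\pi n)$. For a matching $M$ of $\sigma^c$ put
$$S(M)=\sum_{k\text{ unmatched}}\frac1{y_k}+\sum_{\{k,l\}\in M}\frac{r_{kl}}{y_ky_l}.$$
The triangle inequality gives $S(M)\le U_\sigma$. For the weight $\Psi_h$, formula (7) reads $A_\sigma=h^2+2\,\mathbb ES$. Therefore
$$A_\sigma-\gamma U_\sigma\le h^2+(2-\gamma)\,\mathbb ES .$$
As $h\to0$, the matching has maximal cardinality with probability tending to one, uniformly on $\operatorname{supp}\xi_\sigma$. For such a matching, $S(M)$ has exactly $n$ terms. Let $W_\sigma$ be the conditional expectation of $S/n$ given maximal cardinality. Then $A_\sigma-\gamma U_\sigma\le W_\sigma/\pi+o(1)$ on $\operatorname{supp}\xi_\sigma$. By (5) and (10), $Q_\gamma^0(\psi)\ge-o(1)$. Letting $h\to0$ proves (3).

If $\gamma<\gamma_N$, choose a normalized $\psi\in\mathcal C$ with $Q^0_\gamma(\psi)<0$. Then, as $t\to\infty$,
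$$\frac{Q(\psi(t\,\cdot))}{\|\psi(t\,\cdot)\|^2}=t^2Q^0_\gamma(\psi)+O(t)\to-\infty .$$
Multiplying $\psi$ by a slowly varying function of $x_{N+1}$ with distant compact support keeps $Q^0_\gamma$ negative. Thus $\gamma_{N+1}\ge\gamma_N$.

**Coercivity.** For the weight $\Psi$ we have $0\le A_\sigma\le1+2U_\sigma$. By (5) and Lemma 3, $|Q(\psi)|\le C\|\psi\|_{\mathcal D}^2$ for every $\gamma$. So $Q$ extends continuously to $\mathcal D$. Moreover
$$Q^0_2(\psi)\ge\mathcal E_1(\psi)-4\pi\sum_\sigma\|\xi_\sigma\|^2 .$$
Let $\gamma>\gamma_N$. Since $Q^0_{\gamma_N}\ge0$ and $Q^0_\gamma$ is affine and nondecreasing in $\gamma$, we have $Q^0_\gamma\ge sQ_2^0$ for some $s\in(0,1]$. Using (11) and the boundedness of $\alpha_\sigma-\gamma U_\sigma$, we get
$$Q(\psi)+C\|\psi\|^2\ge c\|\psi\|_{\mathcal D}^2\ge c'\|\psi/\rho\|^2.\tag{13}$$
So $Q$ is closed and bounded below on $\mathcal D$. Estimate (13) also holds for two particles, where $U_\sigma=0$ and $\rho=1$.

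**Lemma 4.** *For every $\gamma$, $D(F)$ is a dense subspace of $\mathcal D$, and $F=Q$ on $D(F)$.*

*Proof.* First, $F$ is continuous for the norm $\|w\|_{H^1}+\sum_\sigma\|\xi_\sigma\|_{H^{1/2}}$. For the term with $\alpha_\sigma$ this is Kato's inequality. For the term coupling $\sigma$ and $\tau$, fix the momentum along $\Lambda_\sigma\cap\Lambda_\tau$. In the remaining momenta $p,q\in\mathbb R^3$ of the two charges, the kernel is at most $C/(p^2+q^2)$. This kernel defines a bounded form on $L^2(|p|\,dp)$ [1, proof of Proposition 3.1].

Let $D_0$ consist of those $\psi\in D(F)$ that have compact support disjoint from $\Lambda'$, smooth $w$, and $\xi_\sigma\in C_c^\infty(\Lambda_\sigma\setminus\Lambda')$. Then $D_0\subset\mathcal C$.

The space $D_0$ is dense in $D(F)$ for the above norm. Indeed, such charges are dense in $H^{1/2}$, because $\Lambda'\cap\Lambda_\sigma$ has codimension three in $\Lambda_\sigma$. For such charges and $w\in C_c^\infty$, the function $\psi$ is smooth near $\Lambda'$ and decays exponentially with its derivatives. Cutting it off at infinity and near $\Lambda'$, which has codimension six, changes only $w$, by an arbitrarily small amount in $H^1$.

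For $\psi\in D_0$ we have $\psi=\xi_\sigma/r+B_\sigma+O(r)$ and $\partial_r\psi+\psi/r=B_\sigma/r+O(1)$, where
$$B_\sigma=w|_{\Lambda_\sigma}-\Gamma\xi_\sigma+\sum_{\tau\ne\sigma}G_\tau\xi_\tau|_{\Lambda_\sigma}.$$
Green's formula in (4) gives
$$Q(\psi)+\lambda\|\psi\|^2=\langle\psi,(H_0+\lambda)w\rangle+4\pi\sum_\sigma\langle\xi_\sigma,\alpha_\sigma\xi_\sigma-B_\sigma\rangle .$$
Since $\langle G_\sigma\xi_\sigma,(H_0+\lambda)w\rangle=4\pi\langle\xi_\sigma,w|_{\Lambda_\sigma}\rangle$, we get $Q=F$ on $D_0$.

By (13) with $\gamma=2$, a sequence in $D_0$ that converges in $D(F)$ is Cauchy in $\mathcal D$. Hence $D(F)\subset\mathcal D$, and by continuity $F=Q$ on $D(F)$ for every $\gamma$.

Finally, mollification shows that the functions $\psi=\Psi u$ with $u\in C_c^\infty(\mathbb R^{3N}\setminus\Lambda')$ are dense in $\mathcal D$. Their charges lie in $C_c^\infty(\Lambda_\sigma\setminus\Lambda')$. The difference $\psi-\sum_\sigma G_\sigma\xi_\sigma$ is bounded, has gradient $O(\sum_\sigma r_\sigma^{-1})$ locally, and decays exponentially with its gradient. It therefore lies in $H^1$, so $\psi\in D(F)$. ∎

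**Symmetry.** For $\psi\in\mathcal C$, let $\tilde\psi$ be the square root of the average of $|\psi|^2$ over all permutations. Then $\tilde\psi\in\mathcal C$ and $\|\tilde\psi\|=\|\psi\|$. Formula (5) with the symmetric weight $\Psi$, together with the Cauchy–Schwarz inequality, gives $Q(\tilde\psi)\le Q(\psi)$. So the infimum of $Q$ over normalized functions is the same on the symmetric subspace.

The orthogonal projection onto that subspace is bounded on $\mathcal D$ and preserves $D(F)$, so Lemma 4 holds there too. The three-boson results of [1, 2] quoted in Section 1.2 now give $\gamma_3=\gamma_c$. This completes the proof of Theorem A. ∎

**The boundary condition.** Let $\psi\in D(H)$. Testing against $C_c^\infty(\mathbb R^{3N}\setminus\Lambda)$ gives $H\psi=H_0\psi$ off $\Lambda$. For $g\in C_c^\infty(\Lambda_\sigma\setminus\Lambda')$ put
$$m(r)=\frac1{4\pi}\int r\,\psi(r\omega,Y)\overline{g(Y)}\,d\omega\,dY .$$
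Test against $\chi(r)g(Y)/r$, with $\chi$ supported near $0$, and use (5) with $\Phi=1/r$. This gives $m\in H^2$ near $0$, with $m(0)=\langle g,\xi_\sigma\rangle$ and $m'(0)=\langle g,\alpha_\sigma\xi_\sigma\rangle$. Thus (1) holds in this weak sense.

We will also need the fact that simultaneous collisions of two disjoint pairs have zero capacity.

**Lemma 5.** *Let $u$ be Lipschitz with compact support in $\{\rho>0\}$. There are Lipschitz cutoffs $0\le\chi_n\le1$, tending to $1$ off $\Lambda'$, such that $\chi_nu$ vanishes near $\Lambda'$ and $\|\Psi(u-\chi_nu)\|_{\mathcal D}\to0$.*

*Proof.* Take
$$\chi_n=\prod_{\sigma\cap\tau=\emptyset}\chi\big(n^{-1}\log(r_\sigma+r_\tau)\big),$$
where $\chi$ is a smooth cutoff equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. On $\operatorname{supp}u$, near $\Lambda_\sigma\cap\Lambda_\tau$, all other pairs meeting $\sigma\cup\tau$ stay separated. After integrating out the other variables, $\Psi^2dx$ is therefore bounded by $C\,dr_\sigma dr_\tau$. Hence $\int\Psi^2|u|^2|\nabla\chi_n|^2\le C/n$. The other terms tend to zero by dominated convergence. ∎

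For $N\ge4$ it follows that $\mathcal D$ contains functions whose charges behave like $1/r_\tau$, which is not in $H^{1/2}_{\rm loc}$. So $F$ is then closable but not closed.

## 4. Proof of Theorem B

**(i)** Use Lemma 2 with $a=e^{-\mu r}$ and $\mu=\beta_-+h^2$. By (9), $A_\sigma\le\alpha_\sigma$. Hence (5) gives $E_N\ge-\mu^2\lfloor N/2\rfloor$. Letting $h\to0$ gives the lower bound.

The upper bound holds for every $\theta$. Dilating a function in $C_c^\infty(\mathbb R^{3N}\setminus\Lambda)$ shows that $E_N\le0$.

If $\beta<0$, fix a matching $M_0$ with $\lfloor N/2\rfloor$ pairs and let $\Phi=\prod_{\sigma\in M_0}e^{\beta r_\sigma}/r_\sigma$. Away from $\Lambda'$ and from the other collision planes, $\Phi$ is admissible, with $A_\sigma=\beta$ and $\Delta\Phi/2\Phi=\beta^2\lfloor N/2\rfloor$. Let $u$ be a product of cutoffs at scale $t$ in each $x_\sigma$ with $\sigma\in M_0$, in the centre of each such pair, and in the leftover particle, if there is one. Place the clusters at mutual distances at least $t$. Then $\alpha_\sigma-A_\sigma=O(1/t)$ on the support. By (5) and Lemma 5,
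$$E_N\le-\beta^2\lfloor N/2\rfloor+O(1/t).$$
Let $t\to\infty$.

**(ii)** All constants below are independent of $N$. Let $R\ge3$. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,R-1]$, $\zeta=0$ on $[R,\infty)$ and $|\zeta'|\le2$. We use Lemma 2 with $h=\frac12$ and $a(r)=e^{-r}\zeta(r)$.

For $0<s\le t$,
$$f(s)f(t)-f(s+t)\Big(\frac1s+\frac1t\Big)=e^{-s-t}\,\frac{\zeta(s)\zeta(t)-\zeta(s+t)}{st}\le2e^{1-R}.\tag{14}$$
Indeed, the numerator vanishes if $s+t\le R-1$. Otherwise $t\ge1$, and the numerator is at most $\zeta(t)-\zeta(s+t)\le2s$.

Next consider the random matching of any set $I$. Let $J\subset I$ be a set of particles of diameter at most $1$, and let $m_J$ be the number of unmatched particles in $J$. Since $f(r_{kl})\ge1/e$ for $k,l\in J$, identity (6) gives
$$\mathbb E\,m_J(m_J-1)=\frac14\sum_{k\ne l\in J}c_{kl}\le\frac e4\sum_{k\neq l\in J}f(r_{kl})c_{kl}\le|J|.$$
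Hence
$$\mathbb E\,m_J^2\le2|J|.\tag{15}$$

Take $I=\sigma^c$. Split the ball of radius $R$ around $z$ into at most $CR^3$ sets of diameter at most $1$. By (15) and the Cauchy–Schwarz inequality,
$$\sum_{k\ne l:\ y_k,y_l<R}c_{kl}\le CR^3\,\#\{k:y_k<R\}\le CR^4\sum_{y_k<R}\frac1{y_k}.$$
Only particles with $y_k<R$ contribute to the sums in (7). Insert (14) and $f(y_k+y_l)\le f(r_{kl})$ into (7), and use (6) as in Lemma 2. This gives
$$A_\sigma\le-\frac34+\gamma(R)\sum_{y_k<R}\frac1{y_k},\qquad\gamma(R)=2+CR^4e^{-R},$$
with an absolute constant $C$.

Now take $I=\{1,\dots,N\}$. We have $a''(r)/r\le f(r)+C_R\mathbf 1_{\{r<R\}}$. Tile $\mathbb R^3$ by cubes of diameter $1$. By (8), the inequality $2m_Jm_{J'}\le m_J^2+m_{J'}^2$, and (15),
$$\frac{\Delta\Phi}{2\Phi}\le\mathbb E|M|+4C_R\,\mathbb E\,\#\{\{k,l\}:k,l\text{ unmatched},\ r_{kl}<R\}\le C_R'N.$$

Fix $R$ with $\gamma(R)<\gamma$. Then fix $\mu>0$ so large that $\frac34\mu\ge|\beta|$ and $\gamma\theta\ge\gamma(R)$ on $(0,R/\mu)$. The weight $\Phi(\mu\,\cdot)$ is admissible, with boundary coefficients $\mu A_\sigma(\mu\,\cdot)$. Since $\theta\ge0$, these are at most $\alpha_\sigma$. Formula (5) gives $E_N\ge-C_R'\mu^2N$. ∎

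## 5. Proof of Theorem C

Let $q_\varepsilon$ be the form of $H_\varepsilon$ on $H^1$. For functions supported in $\{\rho\ge2\varepsilon\}$ define also
$$\tilde q_\varepsilon(\psi)=\frac12\|\nabla\psi\|^2-\sum_\sigma\int\Big(1-\frac{\varepsilon\alpha_\sigma}\ell\Big)V_\varepsilon(x_\sigma)|\psi|^2 .$$
If $r_\sigma\le\varepsilon$, then $y_k\ge\rho_{\sigma\cup\{k\}}-\varepsilon$. Thus $q_\varepsilon=\tilde q_\varepsilon$ on functions supported in $\{\rho\ge(K+2)\varepsilon\}$.

A *test function* for $Q$ is an element of $\mathcal C$. A test function for $q_\varepsilon$ or $\tilde q_\varepsilon$ is a compactly supported Lipschitz function. Each of these forms satisfies, for real bounded Lipschitz $g$,
$$q(g\psi)=\operatorname{Re}q(g^2\psi,\psi)+\tfrac12\big\||\nabla g|\psi\big\|^2.\tag{16}$$
For $Q$ this follows from (5) and extends to $\mathcal D$ by continuity. Summing (16) over a partition with $\sum g^2=1$ gives the IMS formula.

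We first compare the forms away from triple collisions. We then prove a Hardy inequality for $q_\varepsilon$, uniform in $\varepsilon$. Finally we use it to show that the region near triple collisions contributes little to either resolvent.

### 5.1 Comparison away from triple collisions

**Lemma 6.** *Let $L=N^2+5$. There are $C,C_1,\nu_0>0$ with the following property. Let $0<\delta\le1/L$ and $\nu=\varepsilon/\delta\le\nu_0$. Let $(q,q')$ be $(Q,\tilde q_\varepsilon)$ or $(\tilde q_\varepsilon,Q)$. Let $\psi$ be a test function for $q$ supported in $\{\rho\ge L\delta\}$. Then*
$$\mathcal M:=q(\psi)+C_1\delta^{-2}\|\psi\|^2\ge0,$$
*and there is a test function $\psi'$ for $q'$ with*
$$\|\psi'-\psi\|^2\le C\nu\delta^2\mathcal M,\qquad q'(\psi')\le q(\psi)+C\nu^{1/6}\mathcal M.\tag{17}$$
*If $q=Q$, then $\psi'$ has the same support as $\psi$.*

*Proof.* Rescale lengths by $\delta$. Then $\varepsilon$ becomes $\nu$, and $\psi$ is supported where all $\rho_T\ge L$. The coefficient $\alpha_\sigma$ becomes $\delta\alpha_\sigma(\delta\,\cdot)$, which is bounded uniformly in $\delta$ where all $y_k\ge1$. We keep the same notation. All functions below are supported in $\Omega=\{\rho_T\ge5\text{ for all }T\}$.

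*Step 1: a common representation.* Let $j>0$ be smooth, with $j(r)=1/r$ for $r\le1$ and $j(r)=1$ for $r\ge2$. Put $b_0=1$ and $b_\nu=b(\cdot/\nu)$. For $\eta\in\{0,\nu\}$ define
$$\Phi_\eta=\prod_\sigma j(r_\sigma)b_\eta(r_\sigma),\qquad\mathcal K_\eta(u)=\frac12\int\Phi_\eta^2|\nabla u|^2,\qquad n_\eta(u)^2=\mathcal K_\eta(u)+\|\Phi_\eta u\|^2 .$$
Near $\Omega$, the pairs with $r_\sigma\le2$ are mutually disjoint. Therefore
$$P:=\frac{\Delta\Phi_0}{2\Phi_0}=\sum_\sigma\frac{\Delta j}j(r_\sigma)\ \text{ is bounded},\qquad\frac{\Delta\Phi_\nu}{2\Phi_\nu}=P-\sum_\sigma V_\nu(x_\sigma).$$
If a fibre $\{r_\sigma\le1\}\times\{Y\}$ meets $\Omega$, then all $y_k\ge4$. On the whole fibre we then have $\Phi_\eta=r^{-1}b_\eta(r)\Theta(Y)$, where $\Theta$ is the product over the pairs disjoint from $\sigma$.

Let $m_0$ be the unit mass at $r=0$, and let $m_\nu(dr)=(\nu\ell)^{-1}V(r/\nu)b_\nu(r)^2dr$. Both are probability measures. Write $q^0=Q$ and $q^\nu=\tilde q_\nu$. Lemma 1 for $\eta=0$, and ordinary integration by parts for $\eta=\nu$, give
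$$q^\eta(\Phi_\eta u)=\mathcal K_\eta(u)-\int P|\Phi_\eta u|^2+\sum_\sigma\int\alpha_\sigma\Theta^2|u|^2\,m_\eta(dr)\,d\omega\,dY.\tag{18}$$
Here $u$ is Lipschitz in both cases, since $\Phi_\nu$ is positive and $C^1$.

*Step 2: replacing the last term by a bounded potential.* For a function $v$ on $(0,1)$ let $[v]^2=\int_0^1b_\eta^2(|v'|^2+|v|^2)\,dr$. Since $b_\eta$ is nondecreasing and equals $1$ on $[\eta,1]$, the Cauchy–Schwarz inequality gives
$$\begin{gathered}\sup_{[\eta,1]}|v|\le C[v],\qquad |v(r)-v(r')|\le|r-r'|^{1/2}[v]\quad(r,r'\ge\eta),\\ b_\eta(r)|v(r)-v(\eta)|\le\eta^{1/2}[v]\quad(r\le\eta).\end{gathered}\tag{19}$$
In particular $\int|v-v(\eta)|^2dm_\eta\le C\eta[v]^2$. So for $\nu\le s\le\frac12$,
$$\Big|\int|v|^2dm_\eta-\frac1s\int_s^{2s}|v|^2dr\Big|\le Cs^{1/2}[v]^2.$$
Put $P_s=-P+s^{-1}\sum_\sigma\alpha_\sigma\mathbf 1_{\{s<r_\sigma<2s\}}$. This potential does not depend on $\eta$, and $|P_s|\le C/s$ on $\Omega$. By (18),
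$$\Big|q^\eta(\Phi_\eta u)-\mathcal K_\eta(u)-\int P_s|\Phi_\eta u|^2\Big|\le Cs^{1/2}n_\eta(u)^2.\tag{20}$$
Taking a fixed small $s$ shows that $n_\eta(u)^2\le2\mathcal M$ for $\psi=\Phi_\eta u$, if $C_1$ is large and $\nu_0$ is small.

Let $\{\eta,\eta'\}=\{0,\nu\}$. It now suffices to find $u'$ such that $\psi'=\Phi_{\eta'}u'$ is a test function and
$$\mathcal K_{\eta'}(u')\le\mathcal K_\eta(u)+C\nu\,n_\eta(u)^2,\qquad\|\Phi_{\eta'}u'-\Phi_\eta u\|^2\le C\nu\,n_\eta(u)^2.\tag{21}$$
Indeed, (20) then bounds $q'(\psi')-q(\psi)$ by $C(s^{1/2}+\nu^{1/2}/s)\,n_\eta(u)^2$, and we take $s=\nu^{1/3}$.

*Step 3: from $\eta=0$ to $\eta'=\nu$.* Take $u'=u$. The first bound in (21) holds because $\Phi_\nu\le\Phi_0$. The weights differ only where some $r_\sigma<\nu$, so the second follows from the first estimate in (19).

*Step 4: from $\eta=\nu$ to $\eta'=0$.* We remove the factors $b_\nu(r_\sigma)$ from the weight one at a time. At the step for $\sigma$ we change $u$ only in the tube $r=r_\sigma\le1$. The current weight there is $r^{-1}b_\nu(r)\Theta(Y)$, where some factors $b_\nu$ may already be absent from $\Theta$. The energy in the tube is
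$$\int\Theta^2b_\nu^2\Big(|\partial_ru|^2+\frac{|\nabla_\omega u|^2}{r^2}+\frac14|\nabla_zu|^2+\frac12\sum_{k\notin\sigma}|\nabla_ku|^2\Big)dr\,d\omega\,dY.$$
Write $u=u_0+u_\perp$, where $u_0(r,Y)$ is the mean over $\omega$. With $\chi(r)=(1-\nu/r)_+$, define in the tube
$$u^\sharp=u_0(\nu+(1-\nu)r,Y)+\frac{\chi(r)}{1-\nu}\,u_\perp(r,\omega,Y).$$
This function is Lipschitz and equals $u$ at $r=1$. It uses only the values of $u$ on $r\ge\nu$, where $b_\nu=1$.

We claim that the energy of $u^\sharp$, with $b_\nu$ removed, is at most $1+C\nu$ times that of $u$. The two summands are orthogonal in each term of the energy. For the first summand the claim follows by a change of variable. For the $Y$-derivatives of the second it follows from $\chi\le1$. For the remaining terms, integration by parts gives
$$\int_\nu^1|(\chi v)'|^2dr=\int_\nu^1\Big(\chi^2|v'|^2+\frac{2\chi(1-\chi)}{r^2}|v|^2\Big)dr+\nu(1-\nu)|v(1)|^2 .$$
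Apply this to $v=u_\perp$ and use $2\int_{S^2}|u_\perp|^2\le\int_{S^2}|\nabla_\omega u_\perp|^2$. The total coefficient of $r^{-2}|\nabla_\omega u_\perp|^2$ is then at most $\chi^2+\chi(1-\chi)\le1$. The boundary term is controlled by
$$\int_{S^2}|u_\perp(1)|^2\le C\int_{1/2}^1\int_{S^2}\big(|\partial_ru_\perp|^2+|\nabla_\omega u_\perp|^2\big).$$
This proves the claim.

Next,
$$\int_0^1\!\int_{S^2}|u^\sharp-b_\nu u|^2\le C\nu\int_0^1\!\int_{S^2}b_\nu^2\Big(|u|^2+|\partial_ru|^2+\frac{|\nabla_\omega u|^2}{r^2}\Big).$$
On $r<\nu$ this follows from (19), applied to $u^\sharp$ and $b_\nu u$ separately. On $r>\nu$, use (19) for $u_0$, and use $|1-\chi/(1-\nu)|\le2\nu/r$ for $u_\perp$.

Each step lowers the minimum of $\rho_T$ on the support by at most $2$. By the choice of $L$, all supports stay in $\Omega$. After $\binom N2$ steps we have (21). Finally, $\Phi_0\le C\Psi$ on $\Omega$. So Lemma 5 lets us make $u'$ vanish near $\Lambda'$ at an arbitrarily small cost, and then $\Phi_0u'\in\mathcal C$. ∎

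### 5.2 A uniform Hardy inequality

**Lemma 7.** *Let $\gamma>\gamma_N$ and let $K$ be sufficiently large. There are $c,C>0$ such that, for all small $\varepsilon$ and all $\psi\in H^1$,*
$$q_\varepsilon(\psi)\ge c\|\psi/\rho\|^2-C\|\psi\|^2.\tag{22}$$

*Proof.* It suffices to consider test functions.

*Step 1.* We show that for some $K_1$, inequality (22) holds for $\tilde q_\varepsilon$ on functions supported in $\{\rho\ge K_1\varepsilon\}$.

Choose a smooth $\chi$ supported in $[-1,1]$ with $\sum_{m\in\mathbb Z}\chi(\cdot-m)^2=1$. For $t\ge1$ put $\psi_m=\chi(t^{-1}\log\rho-m)\psi$. The IMS error is at most $Ct^{-2}\|\psi/\rho\|^2$.

If $\psi_m\ne0$, let $\delta=e^{t(m-1)}/L$. On the support of $\psi_m$ we have $L\delta\le\rho\le Le^{2t}\delta$. In particular $\delta\le1/L$ and $\nu=\varepsilon/\delta\le Le^{2t}/K_1$. For $K_1$ large, Lemma 6 gives a function $\psi_m'\in\mathcal C$. Then
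$$\|\psi_m/\rho\|\le\|\psi'_m/\rho\|+\delta^{-1}\|\psi_m-\psi'_m\|.$$
By (13) and (17), with constants independent of $t$ and $K_1$,
$$\|\psi_m/\rho\|^2\le C_2\,\tilde q_\varepsilon(\psi_m)+C\|\psi_m\|^2+C\nu^{1/6}\mathcal M,$$
$$\mathcal M\le\tilde q_\varepsilon(\psi_m)+C_1L^2e^{4t}\|\psi_m/\rho\|^2.$$
If $K_1$ is large enough in terms of $t$, we can absorb the term $C\nu^{1/6}\mathcal M$. We get
$$\tilde q_\varepsilon(\psi_m)\ge c\|\psi_m/\rho\|^2-C\|\psi_m\|^2,$$
with $c$ and $C$ independent of $t$. First fix $t$ so that the IMS error is at most $\frac c2\|\psi/\rho\|^2$. Then fix $K_1$ and sum over $m$.

Since $\gamma_n\le\gamma_N$ for $3\le n\le N$, and (13) holds for two particles, this result applies to every subsystem and every fixed $\beta$. It is trivial for fewer than two particles.

*Step 2.* Enlarge $K_1$ so that $\gamma\|\theta\|_\infty\le2\ell(K_1-1)$. The bound $\theta(y)/y\ge-C$ and this choice give, uniformly in $K$,
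$$g_\varepsilon\ge-C\varepsilon,\qquad g_\varepsilon(y)\ge\frac{\varepsilon\gamma\theta(y)}{\ell y}\quad\text{for }y\ge(K_1-1)\varepsilon.\tag{23}$$

For each triple $T$ choose Lipschitz functions $\chi_T^0,\chi_T^1$ of $\log\rho_T$ whose squares sum to $1$. Take $\chi^0_T$ supported in $\{\rho_T\le(K-1)\varepsilon\}$ and $\chi_T^1$ supported in $\{\rho_T\ge K_1\varepsilon\}$. Localize with all products $\prod_T\chi_T^{\iota_T}$, where $\iota_T\in\{0,1\}$. The functions can be chosen so that the IMS error is at most
$$C\Big(\log\frac{K-1}{K_1}\Big)^{-2}\|\psi/\rho\|^2.\tag{24}$$

Let $\phi$ be one localized piece. Let $I$ be the union of the triples with $\iota_T=0$, and let $J$ be its complement. Consider the coefficient of $V_\varepsilon(x_\sigma)$ in $H_\varepsilon$, namely
$$-1+\frac{\varepsilon\beta}\ell+\sum_{k\notin\sigma}g_\varepsilon(y_k),$$
at a point of $\operatorname{supp}\phi$ with $r_\sigma\le\varepsilon$.

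* If $\sigma$ meets $I$, it meets a triple $T$ with $\rho_T\le(K-1)\varepsilon$. Any $k\in T\setminus\sigma$ then has $y_k\le K\varepsilon$. So the coefficient is at least $1-C\varepsilon\ge0$.
* If $\sigma\subset J$, then $y_k\ge(K_1-1)\varepsilon$ for all $k\in J\setminus\sigma$. By (23), the coefficient is at least the one in the form $\tilde q^J_\varepsilon$ of the subsystem $J$, with $\beta$ replaced by $\beta-C$. This $C$ is independent of $K$ and $K_1$.

Therefore
$$q_\varepsilon(\phi)\ge\frac12\sum_{i\in I}\|\nabla_i\phi\|^2+\int\tilde q_\varepsilon^J(\phi)\,dx_I .$$
Step 1 applies to the last term and controls $\rho_T^{-2}$ for $T\subset J$. The ordinary Hardy inequality, applied to the first term, controls $\rho_T^{-2}$ for the triples meeting $I$. So $\phi$ satisfies (22) with constants independent of $K$. Sum over the pieces and take $K$ large enough to absorb (24). ∎

### 5.3 Convergence of the resolvents

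By (13) and (22), we can fix $\lambda$ so that both forms $q=Q+\lambda\|\cdot\|^2$ and $q=q_\varepsilon+\lambda\|\cdot\|^2$ satisfy
$$q(\psi)\ge c\|\psi/\rho\|^2+\|\psi\|^2,$$
uniformly in small $\varepsilon$. Let $q$ be either form and $q'$ the other. Let $\mathcal R$ and $\mathcal R'$ be the corresponding resolvents. Fix $\varphi$ with $\|\varphi\|=1$ and put $\psi=\mathcal R\varphi$.

**Decay at triple collisions.** Choose $s\in(0,1]$ with $s^2\le c/2$. For $t>0$ let $g=\max(\rho,t)^{-s}$. Then $g\le1/\rho$ and $\frac12|\nabla g|^2\le s^2g^2/\rho^2$. By (16),
$$c\|g\psi/\rho\|^2\le\operatorname{Re}\langle g^2\psi,\varphi\rangle+s^2\|g\psi/\rho\|^2\le\|g\psi/\rho\|+\frac c2\|g\psi/\rho\|^2.$$
Letting $t\to0$ gives
$$\|\rho^{-1-s}\psi\|\le2/c.\tag{25}$$

**Variational comparison.** Recall that
$$\langle\varphi,\mathcal R\varphi\rangle=\sup_\phi\mathcal I_q(\phi),\qquad\mathcal I_q(\phi)=2\operatorname{Re}\langle\varphi,\phi\rangle-q(\phi).$$
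Let $d=\varepsilon^{1/14}$. Let $\chi$ be a Lipschitz cutoff equal to $0$ for $\rho\le d$ and to $1$ for $\rho\ge2d$, with $|\nabla\chi|\le C/d$. By (16) and (25), we have $q(\chi\psi)\le C$ and
$$\begin{aligned}\mathcal I_q(\chi\psi)&=\langle\varphi,\psi\rangle-\operatorname{Re}\langle\varphi,(1-\chi)^2\psi\rangle-\tfrac12\big\||\nabla\chi|\psi\big\|^2\\&\ge\langle\varphi,\mathcal R\varphi\rangle-Cd^{2s}.\end{aligned}$$

Approximate $\psi$ in the form norm by test functions $\psi_n$. Apply Lemma 6 to $\chi\psi_n$ with $\delta=d/L$. This is allowed for small $\varepsilon$, because then $\nu=L\varepsilon/d\le\nu_0$, and $q_\varepsilon=\tilde q_\varepsilon$ on functions supported in $\{\rho\ge d\}$.

For large $n$ we have $\mathcal M\le Cd^{-2}$. By (17), the resulting functions $\psi_n'$ satisfy $\|\psi_n'-\chi\psi_n\|\le C\nu^{1/2}$ and
$$\mathcal I_{q'}(\psi_n')\ge\mathcal I_q(\chi\psi_n)-C\nu^{1/6}d^{-2}.$$
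Letting $n\to\infty$, we obtain
$$\langle\varphi,\mathcal R'\varphi\rangle\ge\langle\varphi,\mathcal R\varphi\rangle-C\big(\varepsilon^{s/7}+\varepsilon^{1/84}\big).$$
The same inequality holds with $q$ and $q'$ exchanged, and the constants do not depend on $\varphi$. Since $\mathcal R-\mathcal R'$ is self-adjoint, Theorem C follows with $\kappa=\min(s/7,1/84)$. Both operators commute with permutations, so the estimate restricts to the symmetric subspace. ∎
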